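\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\def\K{\mathbb K}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\V{\mathcal V}
\def\fn{\mathfrak n}
\def\fa{\mathfrak a}
\def\fb{\mathfrak b}
\def\fk{\mathfrak k}
\def\fx{\mathfrak x}
\def\fm{\mathfrak m}
\def\Ah{\widehat A}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sop}{Supp}

\newtheorem{te}{Theorem}
\newtheorem{pr}{Proposition}
\newtheorem{lm}{Lemma}
\newtheorem{co}{Corollary}
\newtheorem{re}{Remark}

\title[Kreknin's theorem for noncyclic groups]{Pauli gradings and Kreknin's theorem\\ for noncyclic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a Lie algebra of characteristic zero and of any dimension, graded with finite support by an abelian group with no element of order $p^2$ for any prime $p$. Suppose that $L_0=0$. We prove that $L$ is solvable, with derived length bounded in terms of the number of components, unless the support contains all the nonzero elements of a subgroup $\Z_p^2$. The exception is necessary, because of the Pauli grading on $\mathfrak{sl}(p)$. More generally, $L$ is solvable as soon as its subalgebras supported on such subgroups are solvable, and $L_0$ need only satisfy an Engel condition. The proof constructs a finite root decomposition out of the failure of solvability.
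\end{abstract}

\maketitle

\section{Introduction}

Among the gradings on a simple Lie algebra, the farthest from the Cartan decomposition are those with zero identity component, called \emph{special} by Hesselink \cite{Hes}. The basic example is the $\Z_p^2$-grading on $\mathfrak{sl}(p)$ given by the generalized Pauli matrices \cite{PZ}. Many others appear in the classification of fine gradings \cite{EK,Yu}. For instance, the gradings on $\mathfrak d_4$ found by Draper, Mart\'\i n and Viruel \cite{DMV}, whose list was completed by Elduque \cite{Eld}, include special ones over $\Z_2^5$, $\Z_2^6$, $\Z_2^7$, $\Z_2^3\times\Z_3$ and $\Z_3^3$. These classifications begin with a finite-dimensional simple algebra. Here we begin with the group and the support, and ask what they force on an arbitrary Lie algebra.

For cyclic groups the answer is classical. Following work of Borel and Mostow \cite{BM} and of Higman \cite{Hig}, Kreknin \cite{Kre} proved that a $\Z_n$-graded Lie algebra with $L_0=0$ is solvable of derived length at most $2^n-2$. Shalev \cite{Sha} obtained a bound which depends only on the number of components, and Khukhro \cite{Khu} gave a version which allows $L_0\ne0$. These arguments rest on a suitable ordering of the degrees. A finitely generated abelian group has such an ordering only if its torsion subgroup is cyclic \cite{Mo1}.

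For noncyclic finite groups, Bahturin and Zaicev \cite{BZ} showed that $L_0=0$ forces a polynomial identity. Moens \cite{Mo1,Mo2} determined, for all groups, the finite supports which force \emph{nilpotency}. We know of no corresponding description for \emph{solvability} outside the range of Kreknin's ordering, not even for the groups $\Z_p^2$.

We give such a description, in characteristic zero, for every abelian group whose torsion elements have squarefree order. This includes all elementary abelian groups, and the five groups mentioned above. The answer is that the Pauli gradings are the only obstruction to Kreknin's theorem (Theorem~\ref{main} and Corollary~\ref{supports}). There is no assumption of finite dimension or finite generation, and the bound on the derived length has content already for finite-dimensional nilpotent algebras. The bound is not explicit. The criterion fails for some groups with elements of order $p^2$, and we do not determine its replacement for them (Remark~\ref{limits}).

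Section~2 fixes the language of graded varieties. Section~3 states the results and reduces them to a statement about perfect algebras, Theorem~\ref{variety}. Section~4 proves that statement. There we attach eigenvalues to a perfect algebra, and use a form of Kreknin's induction to show that they span a rational space of dimension at most $p-1$. A root of unity of order $p$ acts on this space, so the dimension is exactly $p-1$, and equality forces the set of eigenvalues to be finite. Comparing two decompositions of this kind produces the subgroup $\Z_p^2$.

\section{Preliminary notions}

The field $\K$ has characteristic zero. We take it algebraically closed, which is harmless by extension of scalars. Let $L=\bigoplus_{a\in A}L_a$ be a Lie algebra graded by an additive abelian group $A$. We write $\sop L=\{a\colon L_a\ne0\}$, and $L_X=\bigoplus_{a\in X}L_a$ for $X\subset A$. The derived series is $L^{(0)}=L$, $L^{(d+1)}=[L^{(d)},L^{(d)}]$, and $L$ is \emph{perfect} if $L^{(1)}=L$. The component $L_a$ is \emph{$k$-Engel} if $(\ad x)^k$ vanishes on $L$ for all $x\in L_a$.

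A \emph{plane} of $A$ is a subgroup isomorphic to $\Z_p^2$ for some prime $p$. The group $A$ has \emph{squarefree torsion} if it has no element of order $p^2$ for any prime $p$. In a finite group of this kind every subgroup has a complement.

Let $A$ be finite for the rest of this section. An $A$-grading is the same as an action of $\Ah=\hom(A,\K^\times)$, where $\chi$ acts on $L_a$ as the scalar $\chi(a)$. A \emph{variety} is a class of $A$-graded Lie algebras defined by graded identities. It is closed under graded subalgebras, graded quotients and direct products, hence also under ultraproducts. All our ultrafilters are nonprincipal. A variety is \emph{solvable} if all its members are. In that case their derived lengths are bounded, as one sees by taking a direct product. The condition $L^{(d)}=0$ amounts to finitely many graded identities. By Zorn's lemma, then, every nonsolvable variety contains a minimal nonsolvable one. In a minimal nonsolvable variety, all nonsolvable members have the same graded identities.

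By a \emph{word} we mean a finite word in the letters $0,1$. We write $u\succeq w$ if $w$ is an initial segment of $u$, possibly equal to it. A \emph{tree} of height $d\le\infty$ in $L$ is a family $(y_w)_{|w|\le d}$ such that
$$y_w=[y_{w0},y_{w1}]\qquad(|w|<d).$$
Its \emph{root} is $y_\emptyset$, and its \emph{leaves} are the $y_w$ with $|w|=d$. In a nonsolvable variety there are trees of every finite height with nonzero root, so an ultraproduct contains an infinite one. The elements $\chi y_w$ ($\chi\in\Ah$) of this tree generate a nonzero perfect algebra of the variety.

For a subspace $\fx$ of $L$, let $\fx^kL$ be the span of the elements $[x_1,[x_2,\dots[x_k,y]\dots]]$ with $x_j\in\fx$ and $y\in L$. Put
$$G_k(\fx)=\fx^kL+[\fx^kL,L].$$
These subspaces decrease with $k$ and are stable under $\ad\fx$. They need not be ideals, but the following substitute will suffice.

\begin{lm}\label{almost}
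$[G_{3k}(\fx),L]\subset G_k(\fx)$.
\end{lm}

\textbf{Proof.} Applying $[[x,y],z]=[x,[y,z]]-[y,[x,z]]$ a total of $2k$ times gives
$$[\fx^{3k}L,L]\subset\sum_{i+j=2k}\fx^i[\fx^kL,\fx^jL]\subset\fx^kL+[\fx^kL,\fx^kL].$$
So $G_{3k}(\fx)$ lies in the last subspace. By the Jacobi identity, the bracket of that subspace with $L$ lies in $[\fx^kL,L]$. $\square$

\section{The solvability criterion}

\begin{te}\label{main}
There is a function $f(m,k,d)$ with the following property. Let $A$ be an abelian group with squarefree torsion, and let $L$ be an $A$-graded Lie algebra of characteristic zero with at most $m$ nonzero components. Suppose that
\begin{itemize}
\item $L_0$ is $k$-Engel (for instance, $L_0=0$), and
\item $(L_B)^{(d)}=0$ for every plane $B$ such that $B\setminus\{0\}\subset\sop L$.
\end{itemize}
Then $L$ is solvable of derived length at most $f(m,k,d)$.
\end{te}

Recall the Pauli grading. Take $X,Z\in\mathrm{GL}(p,\K)$ of order $p$ with $XZ=\omega ZX$, where $\omega$ is a primitive $p$-th root of unity. The lines $\K X^iZ^j$ with $(i,j)\ne(0,0)$ form a $\Z_p^2$-grading on $\mathfrak{sl}(p,\K)$, whose support is $\Z_p^2\setminus\{0\}$. This example and the trivial grading show that the following consequence of Theorem~\ref{main} is an equivalence.

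\begin{co}\label{supports}
For a finite subset $S$ of an abelian group with squarefree torsion, the following are equivalent.
\begin{enumerate}
\item Every graded Lie algebra over $\K$ with support in $S$ is solvable.
\item All such algebras have derived length at most $f(|S|,1,0)$.
\item $0\notin S$, and there is no plane $B$ with $B\setminus\{0\}\subset S$.
\end{enumerate}
\end{co}

For example, a $\Z_p^2$-graded Lie algebra in which $L_0$ and just one other component vanish has derived length bounded in terms of $p$.

\begin{re}\label{limits}\rm
Some hypothesis on the torsion is needed. Let $B=\Z_{p^2}\times\Z_p$, so that $B/pB\cong\Z_p^2$, and consider
$$\bigoplus_{b\in B}\mathfrak{sl}(p,\K)_{b+pB}\otimes b\ \subset\ \mathfrak{sl}(p,\K)\otimes\K B.$$
This algebra is perfect. Its support $B\setminus pB$ satisfies (3), because the only plane of $B$ contains $pB$. Together with Kreknin's theorem, this shows that among finite abelian $p$-groups, (3) implies (1) exactly for the cyclic and the elementary abelian ones.

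For a general abelian group, the natural guess is that the only obstructions are $\{0\}$ and the sets $B\setminus B_0$, where $B_0\subset B$ are finite subgroups with $B/B_0\cong\Z_p^2$. We have not proved this.
\end{re}

Theorem~\ref{main} will be deduced from the next statement.

\begin{te}\label{variety}
Let $A$ be a finite abelian group with squarefree torsion, and let $\V$ be a nonsolvable variety of $A$-graded Lie algebras in which $L_0$ is $k$-Engel for some $k$. Then there are a plane $B$ and a nonzero perfect algebra $L\in\V$ such that $B\setminus\{0\}\subset\sop L\subset B$.
\end{te}

\textbf{Proof of Theorem~\ref{main}, assuming Theorem~\ref{variety}.} Let $S=\sop L$. Its \emph{pattern} is the list of the relations $a+b=c$ and $a+b=0$ which hold among its elements. Suppose that $S'\subset A'$ has the same pattern. Then the bijection $S\to S'$ turns $L$ into an $A'$-graded algebra with the same identity component, and it matches the sets $B\setminus\{0\}$ contained in $S$ with those contained in $S'$. There are finitely many patterns on at most $m$ elements. So it is enough to bound the derived length for fixed $A$ and $S$, with $A$ generated by $S$.

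Write $A=T\times\Z^r$ with $T$ finite. For a large prime $q$ not dividing $|T|$, there is a homomorphism $\Z^r\to\Z_q$ which kills no nonzero projection of an element of $S$. Coarsening the grading to $T\times\Z_q$ does not change the components with degree in $T$, and all planes of both groups lie in $T$. Hence we may assume that $A$ is finite.

The condition $\sop L\subset S$, the Engel condition, and the conditions $(L_B)^{(d)}=0$ for the planes with $B\setminus\{0\}\subset S$ now define a variety. It cannot contain an algebra as in Theorem~\ref{variety}, so it is solvable. Its identities are defined over $\Q$, so the resulting bound does not depend on $\K$. $\square$

\begin{co}
For every $m$ there is an integer $c(m)>0$ with the following property. If $S$ satisfies condition {\rm(3)} of Corollary~\ref{supports} and $|S|\le m$, then every graded Lie ring $L$ with support in $S$ satisfies $c(m)L^{(f(m,1,0))}=0$. In particular, the bound of Corollary~\ref{supports} holds in every characteristic larger than $c(m)$.
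\end{co}

\textbf{Proof.} Take a free graded Lie ring, and factor out the ideal generated by the components with degree outside $S$. The finitely many multilinear elements which express $L^{(f(m,1,0))}=0$ vanish after tensoring with $\K$, so they are torsion. There are finitely many patterns for $S$. $\square$

\section{Root decompositions in a minimal variety}

We prove Theorem~\ref{variety} by induction on $|A|$. If $A=0$, there is no such variety, by Zelmanov's theorem \cite{Zel}: a Lie algebra of characteristic zero with the identity $(\ad x)^k=0$ is nilpotent. This is our only use of that theorem, and it is not needed when $L_0=0$.

If $L_C$ is nonsolvable for some $L\in\V$ and some proper subgroup $C$, we apply the induction hypothesis to the members of $\V$ supported in $C$. So we assume throughout this section that $A\ne0$ and that
\begin{equation}\label{standing}
\begin{array}{l}
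\V\text{ is a minimal nonsolvable variety, and}\\
L_C\text{ is solvable for all }L\in\V\text{ and all proper subgroups }C\text{ of }A.
\end{array}
\end{equation}
Let $p$ be the smallest prime divisor of $|A|$. Call $a\in A$ an \emph{Engel degree} if, for some $n$, the component $L_a$ is $n$-Engel in every $L\in\V$. Thus $0$ is an Engel degree.

\subsection{Kreknin's induction with weights}

In this subsection $L$ is any Lie algebra graded by $\Z_p\times\Lambda$, where $\Lambda$ is a $\Q$-vector space. We denote the components by $L_{\bar j}[\alpha]$, and call $\alpha$ the \emph{weight}. The sum of the components with a given $\bar j$ is $L_{\bar j}$. Fix a graded subspace $\fn\subset L_{\bar0}$.

An ideal $I$ is \emph{dense} if $I+G_k(\fn)=L$ for all $k$. For $\Omega\subset\Z_p\times\Lambda$, let $I(\Omega)$ be the ideal generated by the components whose degree is not in $\Omega$. Then
$$I(\Omega)+I(\Omega')=I(\Omega\cap\Omega').$$
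For a subspace $\Lambda'\subset\Lambda$ we abbreviate $I(\Z_p\times\Lambda')$ to $I(\Lambda')$.

The next proof runs through the residues $1,\dots,p-1$ as Kreknin's does, but with linear forms in place of elements. Its first assertion is a variant of Khukhro's theorem \cite{Khu}.

\begin{lm}\label{kreknin}
Suppose that $L$ is perfect, that $\fn$ contains $L_{\bar0}[\alpha]$ for all $\alpha\ne0$, and that $G_k(\fn)\ne L$ for some $k$. Then $\fn\ne L_{\bar0}$. Moreover, there is a subspace $Y\subset\Q\oplus\Lambda$ with
$$\dim_\Q Y\le\#\{j\colon1\le j\le p-1,\ L_{\bar j}\ne0\}$$
such that $I(\Omega_Y)$ is not dense, where
$$\Omega_Y=\{(\bar h,\alpha)\colon(h,\alpha)\in Y,\ h\in\Z,\ h\le p-1\}.$$
\end{lm}

\textbf{Proof.} Call a subalgebra \emph{admissible} if it is proper and graded, and contains $\fn$ and some $G_l(\fn)$. Let $\mu\ne0$ be a homogeneous linear form on $L$ which vanishes on $[\fn,L]$ and on some $G_l(\fn)$. Then its stabilizer
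$$H_\mu=\{y\in L\colon\mu([y,L])=0\}$$
is admissible: it is proper because $L$ is perfect, and it contains $G_{3l}(\fn)$ by Lemma~\ref{almost}. Such a form exists, since $\fn$ acts nilpotently on $L/G_k(\fn)\ne0$.

For $r=0,\dots,p-1$ we construct an admissible $H_r$ and a subspace $Y_r\subset\Q\oplus\Lambda$ such that
\begin{equation}\label{invariant}
0\le j\le r,\quad L_{\bar j}[\alpha]\not\subset H_r\qquad\Longrightarrow\qquad(j,\alpha)\in Y_r.
\end{equation}
Start with any admissible $H_0$ and with $Y_0=0$. Suppose that $H_r$ and $Y_r$ are given, with $r<p-1$. If $L_{\overline{r+1}}\subset H_r$, keep them both.

Otherwise, $\fn$ acts nilpotently on the nonzero space $(L/H_r)_{\overline{r+1}}$. So there is a form $\mu\ne0$, supported on a single component $L_{\overline{r+1}}[\beta]$, which vanishes on $H_r+[\fn,L]$. Put
$$H_{r+1}=H_\mu,\qquad Y_{r+1}=Y_r+\Q\,(r+1,\beta).$$
Condition (\ref{invariant}) is clear for $j=0$. Let $1\le j\le r+1$ and $y\in L_{\bar j}[\alpha]\setminus H_\mu$. Then $\mu([y,z])\ne0$ for some $z\in L_{\overline{r+1-j}}[\beta-\alpha]$. If $j\le r$, one of $y,z$ lies outside the subalgebra $H_r$, so either $(j,\alpha)$ or $(r+1,\beta)-(j,\alpha)$ is in $Y_r$. If $j=r+1$, then $z\in L_{\bar0}\setminus\fn$, so $\alpha=\beta$. In both cases $(j,\alpha)\in Y_{r+1}$.

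If $\fn=L_{\bar0}$, the same two cases show inductively that $H_r$ contains $L_{\bar0},\dots,L_{\bar r}$. Then $H_{p-1}=L$, which is absurd. So $\fn\ne L_{\bar0}$.

Put $H=H_{p-1}$ and $Y=Y_{p-1}$. The bound on $\dim Y$ holds by construction. Let $I$ be the largest ideal of $L$ contained in $H$. It is not dense, so it suffices to prove that $I(\Omega_Y)\subset I$.

Let $y\notin I$ be homogeneous. Choose homogeneous $z_1,\dots,z_t$, with $t\ge0$ minimal, such that
$$z_0=[z_1,[\dots[z_t,y]\dots]]\notin H.$$
By minimality, permuting $z_1,\dots,z_t$ does not change $z_0$ modulo $H$. Hence no $z_i$ lies in $H$, as one sees by moving it to the first place. By (\ref{invariant}), each $z_i$ with $0\le i\le t$ has degree $(\bar j_i,\alpha_i)$, where $0\le j_i\le p-1$ and $(j_i,\alpha_i)\in Y$. The degree of $y$ is represented by $(j_0,\alpha_0)-\sum_{i\ge1}(j_i,\alpha_i)$, so it lies in $\Omega_Y$. $\square$

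\subsection{Construction of the weights}

Fix a subgroup $C$ of index $p$ in $A$, and identify $A/C$ with $\Z_p$. Let $N$ be the set of elements of $C$ which are not Engel degrees.

Consider $\K$-vector spaces of the form $\Lambda=\bigoplus_{s\in N}\Lambda_s$, where $\chi\in\Ah$ acts on $\Lambda_s$ as the scalar $\chi(s)^{-1}$. A \emph{weighted algebra} is an algebra $L\in\V$ together with a grading $L=\bigoplus_{\alpha\in\Lambda}L[\alpha]$ by such a space, subject to
$$\chi(L[\alpha])=L[\chi\alpha]\qquad(\chi\in\Ah).$$
We allow $\Lambda=0$. The model is the decomposition into generalized eigenspaces for a locally finite derivation of degree $s$. The characters which are trivial on $C$ preserve each $L[\alpha]$. So a weighted algebra is graded by $\Z_p\times\Lambda$, with $L_{\bar0}=L_C$.

The \emph{weighted ultraproduct} of a sequence of weighted algebras $L^n$ is
$$\widetilde L=\bigoplus_{\alpha}\ \prod\nolimits_{\mathcal U}L^n[\alpha_n]\ \subset\ \prod\nolimits_{\mathcal U}L^n,$$
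where $\alpha=(\alpha_n)$ runs over the ultraproduct $\widetilde\Lambda$ of the spaces of weights. It is again a weighted algebra. Given subspaces $U^n\subset L^n$, we write $\widetilde U=\widetilde L\cap\prod_{\mathcal U}U^n$.

For a weighted algebra $L$, let $\fn_i(L)$ be the ideal of $L_C$ generated by $(L_C)^{(i)}$ and by the elements of $L_C$ of nonzero weight. Choose $i$ minimal such that $G_k(\fn_i(L))\ne L$ for some perfect weighted algebra $L$ and some $k$. Such an $i$ exists: take $L\ne0$ perfect with $\Lambda=0$, so that $\fn_i(L)=0$ for large $i$ by (\ref{standing}). Since $\fn_0(L)=L_{\bar0}$, Lemma~\ref{kreknin} gives $i\ge1$. We fix these values of $i$ and $k$, and put
$$\fn(L)=\fn_i(L),\qquad G(L)=G_k(\fn(L)).$$

Call a set $\Sigma$ of words \emph{realizable} if, for every finite $d$, some weighted algebra $L$ contains a tree of height $d$ with these properties:
\begin{itemize}
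\item all the $y_w$ are weight vectors, and $y_\emptyset\notin G(L)$;
\item $y_w$ has nonzero weight whenever $w\in\Sigma$ and $|w|\le d$.
\end{itemize}
The empty set is realizable, by the choice of $i$ and $k$.

If $\Sigma$ is realizable, a weighted ultraproduct contains an infinite tree with the same properties, because $G(\widetilde L)\subset\widetilde G$. The $\Ah$-translates of this tree generate a \emph{perfect} weighted subalgebra, in which the tree keeps these properties.

\begin{lm}\label{extension}
Let $\Sigma$ be realizable, and let $w$ be a word such that no $v\succeq w$ belongs to $\Sigma$. Then $\Sigma\cup\{u\}$ is realizable for some $u\succeq w$.
\end{lm}

\textbf{Proof.} Take an infinite tree for $\Sigma$ in a perfect weighted algebra $L$. Write $\fn=\fn(L)$, $G=G(L)$, and
$$\fa=\fn_{i-1}(L),\qquad\fb=(L_C)^{(i-1)}\cap L[0].$$
The space $\fb$ is $A$-graded, and
$$\fa=\fb+\fn,\qquad[\fa,\fa]\subset\fn,\qquad[\fb,[\fb,L_C]]\subset\fn.$$
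By the minimality of $i$, we have $G_l(\fa)=L$ for all $l$.

\emph{Step 1: inserting large powers of one operator.} There is a product $\theta$ of $|w|$ operators $\pm\ad y_v$ with $\theta(y_w)=y_\emptyset$. Put $\nu=3^{|w|}k$. By Lemma~\ref{almost}, $\theta(G_\nu(\fn))\subset G$.

Let $E$ be the unital associative algebra generated by $\ad\fa$, and let $E^+$ be its ideal generated by $\ad\fa$. Identify $\fn$ with $\ad\fn$. Then $\fn E$ is a two-sided ideal, and $E/\fn E$ is commutative and generated by the image of $\fb$. Let $X_n$ be the sum of the right ideals $(\ad x)^nE$, where $x$ runs over the $A$-homogeneous elements of $\fb$. The pigeonhole principle and polarization give $(E^+)^{n|A|}\subset X_n+\fn E$. Multiplying repeatedly on the right, we obtain
$$(E^+)^{\nu n|A|}\subset\sum_{j<\nu}\fn^jX_n+\fn^\nu E.$$
Hence $L=G_{\nu n|A|}(\fa)$ is spanned, modulo $G_\nu(\fn)$, by elements of the two shapes
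\begin{equation}\label{shapes}
z=[e_1,[\dots[e_j,(\ad x)^ny]\dots]]\qquad\text{and}\qquad[z,y'].
\end{equation}
Here $j<\nu$, the element $x\in\fb$ is $A$-homogeneous, and $e_1,\dots,e_j,y,y'$ are weight vectors.

So for each $n$ some element (\ref{shapes}), of the same weight as $y_w$, is mapped by $\theta$ outside $G$. Denote its $x$ by $x_n$. For $n$ in an infinite set $J$, the shape, the number $j$ and the degree $s$ of $x_n$ do not depend on $n$. Since $(\ad x_n)^n\ne0$, we have $s\in N$. When this element is put in the place of $y_w$, the entry $(\ad x_n)^ny$ occupies the position $u=w1^j$ or $u=w01^j$, according to the shape. We shall prove that $\Sigma\cup\{u\}$ is realizable.

Fix $d\ge|u|$. Given a derivation $D$, let $F_l$ be the multilinear expression which computes the root of a tree of height $d$ from its leaves, except that $D^l$ is applied to the value at $u$. As $L$ is perfect, we can expand $e_1,\dots,e_j,y,y'$ into brackets of weight vectors down to level $d$. Thus, for $n\in J$ and $D=\ad x_n$, there are weight vectors on which $F_n$ takes a value outside $G$. The positions in $\Sigma$ keep their weights, because none of them is $\succeq w$. By the Leibniz rule, and since $x_n$ has weight zero, each $F_l$ with $l\le n$ also takes a value outside $G$ on leaves of these same weights.

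Pass to the weighted ultrapower $\widetilde L$ over $J$. We obtain a derivation $D=(\ad x_n)$ of degree $s$ which preserves weights and satisfies $D^2\widetilde L_C\subset\widetilde\fn$. We also obtain weights $\alpha_v$, for $|v|=d$, such that
\begin{equation}\label{allpowers}
\text{for every $l$, the map $F_l$ on $W=\prod_{|v|=d}\widetilde L[\alpha_v]$ takes a value outside $\widetilde G$.}
\end{equation}

\emph{Step 2: replacing the powers by an eigenvalue.} The maps $W\to\widetilde L$ form an algebra of $\V$, on which $\Ah$ and $D$ act pointwise. Let $\pi_v$ be the projections, and let $M$ be the subalgebra generated by all the maps $\chi D^a\pi_v$. It is weighted, it is stable under $D$, and it is multigraded by the degrees in the arguments. For a subspace $U\subset\widetilde L$, let $M(U)$ be the set of maps in $M$ with values in $U$. This is a multigraded subspace.

Let $P$ be the multilinear part of $M/M(\widetilde G)$. Let $t_v$ act on $P$ by applying $D$ to the $v$-th argument. Then $P$ is a module over the polynomial ring $\K[t_v\colon|v|=d]$. It is finitely generated, namely by the multilinear monomials in the $\chi\pi_v$. In $P$ we have
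$$F_l=t^lF_0,\qquad\text{where }t=\sum_{v\succeq u}t_v.$$
By (\ref{allpowers}), no power of $t$ annihilates $F_0$. By the Nullstellensatz, the annihilator of $F_0$ lies in a maximal ideal $\fm=(t_v-c_v)_v$ with
$$\sum_{v\succeq u}c_v\ne0.$$
Krull's intersection theorem then gives an $e$ such that $F_0\notin\fm^eP$.

Let $Q$ be the ideal of $M$ generated by all the maps $\chi D^a(D-c_v)^e\pi_v$. It is stable under $\Ah$ and $D$, and it is homogeneous for the weights and for the multigrading. Its multilinear part maps into $\fm^eP$. Therefore
\begin{equation}\label{survives}
F_0\notin Q+M(\widetilde G).
\end{equation}
On $\overline M=M/Q$ the derivation $D$ is locally finite. Refining the old weight spaces by the generalized eigenspaces of $D$ makes $\overline M$ a weighted algebra. Its space of weights is $\widetilde\Lambda\oplus\K$, with the summand $\K$ in degree $s$.

The images of the $\pi_v$ have weights $(\alpha_v,c_v)$. In the tree with these leaves, the positions in $\Sigma\cup\{u\}$ of length at most $d$ have nonzero weight, and the root is the image of $F_0$.

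It remains to see that this root is outside $G(\overline M)$. The ideal $M(\widetilde\fn)$ of $M_C$ contains $(M_C)^{(i)}$, the elements of $M_C$ of nonzero old weight, and $D^2M_C$. A generalized eigenvector of $D$ in $\overline M_C$ with nonzero eigenvalue lies in $D^2\overline M_C$. So $\fn(\overline M)$ lies in the image of $M(\widetilde\fn)$, and $G(\overline M)$ lies in the image of $M(\widetilde G)$. Now apply (\ref{survives}). $\square$

\begin{pr}\label{weights}
There is a perfect weighted algebra $L$ with $G(L)\ne L$ which is generated, as an ideal, by its elements of nonzero weight.
\end{pr}

\textbf{Proof.} For a given $d$, the definition of realizability involves only finitely many words. So the union of a chain of realizable sets is realizable, and there is a maximal realizable set $\Sigma$. By Lemma~\ref{extension}, for every word $w$ there is $u\in\Sigma$ with $u\succeq w$. Let $L$ be generated by the $\Ah$-translates of an infinite tree for $\Sigma$. Each generator $\chi y_w$ lies in the ideal generated by the corresponding $\chi y_u$, which has nonzero weight. $\square$

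\subsection{Finiteness of the set of weights}

Let $L$ be as in Proposition~\ref{weights}. Density is now understood with respect to $\fn(L)$, and we write $G_l=G_l(\fn(L))$.

The ideals given by Lemma~\ref{kreknin} need not be $A$-graded. The next lemma deals with this. It is an approximate form of the usual passage to loop algebras, for which see \cite{ABFP}.

\begin{lm}\label{noloops}
Let $I$ be an ideal of $L$ which is not dense. Suppose that, for each $\chi\in\Ah$, either $\chi I=I$ or $I+\chi I$ is dense. Then the second alternative never occurs.
\end{lm}

\textbf{Proof.} Let $J,J'$ be ideals such that $I+J$ and $I+J'$ are dense. Then $I+(J\cap J')$ is dense too, because Lemma~\ref{almost} gives
$$L=[I+J+G_{3l},\,I+J'+G_{3l}]\subset I+(J\cap J')+G_l.$$
Let $\Gamma$ be a complement in $\Ah$ of the stabilizer of $I$, and suppose that $\Gamma\ne1$. Put $J=\bigcap_{1\ne\chi\in\Gamma}\chi I$. Then $I+J$ is dense.

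Every $y\in J$ is congruent modulo $I$ to $\sum_{\chi\in\Gamma}\chi y$, which lies in the fixed subalgebra $L^\Gamma$. So $L=I+L^\Gamma+G_l$ for all $l$. The algebra $L^\Gamma$ is supported in a proper subgroup of $A$, so $(L^\Gamma)^{(d)}=0$ for some $d$, by (\ref{standing}). Replacing $l$ by $3^dl$ and using Lemma~\ref{almost}, we get $L=L^{(d)}\subset I+G_l$ for all $l$. This is a contradiction. $\square$

\begin{pr}\label{roots}
Let $C$ be a subgroup of index $p$ in $A$. Then $C$ contains an element $s$ of order $p$ which is not an Engel degree. Moreover, there is a nonzero perfect algebra $R\in\V$, with a grading $R=\bigoplus R[\alpha]$ by a $\Q$-vector space, such that:
\begin{enumerate}
\item only finitely many $R[\alpha]$ are nonzero, and $R[0]=R_C$;
\item every $\chi\in\Ah$ with $\chi(s)=1$ preserves each $R[\alpha]$, and every other $\chi$ permutes the nonzero spaces $R[\alpha]$ with $\alpha\ne0$ in cycles of length $p$;
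\item $R_{a+C}\ne0$ for all $a\notin C$.
\end{enumerate}
\end{pr}

\textbf{Proof.} Choose a $\Q$-subspace $\Lambda_1\subset\Lambda$ of minimal dimension such that $I(\Lambda_1)$ is not dense. Projecting the space $Y$ of Lemma~\ref{kreknin} to $\Lambda$ shows that $\dim\Lambda_1\le p-1$. Also $\Lambda_1\ne0$, since $I(0)=L$ by Proposition~\ref{weights}. If $\chi\Lambda_1\ne\Lambda_1$, then
$$I(\Lambda_1)+\chi I(\Lambda_1)=I(\Lambda_1\cap\chi\Lambda_1)$$
is dense. By Lemma~\ref{noloops} this never happens, so $\Lambda_1$ is stable under $\Ah$.

A simple $\Q\Ah$-submodule of $\Lambda_1$ embeds in $\Lambda_s$ for some $s\in N$. Its dimension is therefore $\varphi(n)$, where $n$ is the order of $s$ and $\varphi$ is Euler's function. We have $n>1$, because $0\notin N$, and every prime divisor of $n$ is at least $p$. Thus $\varphi(n)\le p-1$ forces $n=p$. Consequently $\Lambda_1$ is a simple module of dimension exactly $p-1$, on which $\Ah$ acts through $\chi\mapsto\chi(s)$. Fix $\sigma\in\Ah$ with $\sigma(s)\ne1$. Then
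\begin{equation}\label{normzero}
1+\sigma+\dots+\sigma^{p-1}=0\qquad\text{on }\Lambda_1.
\end{equation}

Apply Lemma~\ref{kreknin} to $L/I(\Lambda_1)$, graded by $\Z_p\times\Lambda_1$, and to the image of $\fn(L)$. We get a subspace $Y\subset\Q\oplus\Lambda_1$ of dimension at most $p-1$ such that $I(\Omega_Y)$ is not dense in $L$. By the minimality of $\Lambda_1$, the space $Y$ projects onto $\Lambda_1$. So it is the graph of a linear form $h\colon\Lambda_1\to\Q$. This form is nonzero, since otherwise the nonzero perfect algebra $L/I(\Omega_Y)$ would be a quotient of the solvable algebra $L_C$.

For $r\in\Z_p$ put
$$\Omega_r=\{(\bar j,\alpha)\in\Z_p\times\Lambda_1\colon h(\sigma^r\alpha)\in j+p\Z,\ h(\sigma^r\alpha)\le p-1\},$$
so that $\Omega_0=\Omega_Y$. Choose a maximal nonempty set $X\subset\Z_p$ for which $I=I(\bigcap_{r\in X}\Omega_r)$ is not dense. The group $\Ah$ permutes the sets $\Omega_r$ through all the translations of $\Z_p$. If $\chi$ fixes $X$, then $\chi I=I$. If it moves $X$, then $I+\chi I$ is dense, by maximality. By Lemma~\ref{noloops}, $X$ is invariant under translations. Hence $X=\Z_p$, and $R=L/I$ is a nonzero perfect algebra of $\V$.

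Suppose that $R_{\bar j}[\alpha]\ne0$. The $p$ numbers $h(\sigma^r\alpha)$ are integers congruent to $j$. Each is at most $p-1$, and their sum is zero by (\ref{normzero}). So they have finitely many possible values. They determine $\alpha$, because $\Lambda_1$ is simple and $h\ne0$. Hence $R$ has finitely many weights.

If $\bar j=\bar0$, these numbers are all $\le0$, so they vanish and $\alpha=0$. Conversely, $\alpha=0$ gives $\bar j=\bar0$. This proves (1). Assertion (2) follows from the description of $\Lambda_1$.

Finally, apply Lemma~\ref{kreknin} to $R$, which is possible because $I$ is not dense. By minimality, the resulting space again projects onto $\Lambda_1$, so it has dimension $p-1$. The bound in that lemma gives (3). $\square$

\subsection{Comparison of two root decompositions}

We need one more fact, a substitute for Lie's theorem in infinite dimension. Its proof uses the formula behind the Kleinecke--Shirokov theorem \cite{Kle}: if $\delta$ is a derivation of an associative algebra and $\delta^2b=0$, then
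\begin{equation}\label{KS}
\delta^n(b^n)=n!\,(\delta b)^n.
\end{equation}

\begin{lm}\label{nil}
Let $E$ be an associative $\K$-algebra generated, without a unit, by nilpotent elements $e_1,\dots,e_r$. If the Lie algebra $\fk$ which they generate is solvable, then $E$ is nilpotent.
\end{lm}

\textbf{Proof.} Factoring out the Levitzki radical, we may assume that $E$ has no nonzero locally nilpotent ideal. We must then prove that $E=0$.

We first show that an abelian ideal of $\fk$ contains no nonzero nilpotent element. Its nilpotent elements form an ideal $\fb$ of $\fk$, because in characteristic zero derivations preserve the nilradical of a commutative algebra. The ideal of $E$ generated by $\fb$ is spanned by the elements $bz$, where $b\in\fb$ and $z$ is a possibly empty monomial in the $e_j$.

Fix finitely many of these elements, with monomials of length at most $l$. In a product of $n$ of them, move all the $e_j$ to the right. The result is a sum of terms $b_1'\cdots b_n'z'$. Each $b_t'$ comes from one of the given elements of $\fb$ by applying operators $\ad e_j$, and at most $nl$ operators are used in all. So at least $n/2$ of the $b_t'$ involve at most $2l$ operators. These belong to a fixed finite set of nilpotent elements. As all the $b_t'$ commute, every term vanishes for large $n$. The ideal is thus locally nilpotent, and $\fb=0$.

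Now we show, by descending induction on $t$, that $\fk^{(t)}$ is central in $E$. Suppose that $\fk^{(t+1)}$ is central, and that $\delta=\ad e_j$ is nonzero on $\fk^{(t)}$. Since $\delta$ is nilpotent, there is $b\in\fk^{(t)}$ with $c=\delta b\ne0$ and $\delta c=0$. By (\ref{KS}), $c$ is nilpotent, and so is $\ad c$.

For $b'\in\fk^{(t)}$, the element $[c,b']$ is central, hence nilpotent by (\ref{KS}) again. It lies in the abelian ideal $\fk^{(t+1)}$, so it is zero. Therefore $c$ lies in the center of $\fk^{(t)}$, which is an abelian ideal of $\fk$. This gives $c=0$, a contradiction.

It follows that $\fk$ is abelian. Its nilpotent elements $e_j$ are then zero. $\square$\smallskip

\textbf{Proof of Theorem~\ref{variety}.} Choose a subgroup $C$ of index $p$, and let $s$ and $R$ be given by Proposition~\ref{roots}. Since $A$ has squarefree torsion, $\langle s\rangle$ has a complement $C'$, which also has index $p$. Let $s'\in C'$ and $R'$ be given by the same proposition for $C'$. Then $B=\langle s,s'\rangle$ is a plane. We claim that $B=A$.

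Suppose not. The algebra $R'$ has the same graded identities as $\V$, and $s$ is not an Engel degree. So there are $x_n\in R'_s$ with $(\ad x_n)^n\ne0$. Let $M$ be the countable direct power of $R'$, and put $x=(x_n)\in M_s$. Then $\ad x$ is not nilpotent.

The algebra $M$ inherits the finite weight decomposition of $R'$. By part (2) of Proposition~\ref{roots}, the weight components of $x$ lie in $M_{s+\langle s'\rangle}\subset M_B$. The component of weight zero vanishes, since $M[0]=M_{C'}$ and $s+\langle s'\rangle$ does not meet $C'$. The others are ad-nilpotent, since there are finitely many weights. They generate a solvable Lie algebra, because $M_B$ is solvable by (\ref{standing}). By Lemma~\ref{nil}, their adjoint operators generate a nilpotent associative algebra. So $\ad x$ is nilpotent, a contradiction.

Hence $A=B\cong\Z_p^2$, with $C=\langle s\rangle$ and $C'=\langle s'\rangle$. Take $\sigma\in\Ah$ with $\sigma(s)\ne1$, and let $a\notin C$. The space $R_{a+C}$ is nonzero, and $\sigma$ permutes its weight spaces in cycles of length $p$. So every $p$-th root of unity is an eigenvalue of $\sigma$ on this space. As $\sigma$ takes distinct values on the $p$ elements of $a+C$, all of them lie in $\sop R$.

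Thus $A\setminus C\subset\sop R$, and likewise $A\setminus C'\subset\sop R'$. The algebras $R$ and $R'$ have the same graded identities, hence the same support. Since $C\cap C'=0$, we conclude that $B\setminus\{0\}\subset\sop R\subset B$. $\square$

\end{document}
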